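\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\bigo}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\allowdisplaybreaks

\title{Nonlinear Schr\"odinger equations with discontinuous data\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the initial value problem for the nonlinear Schr\"odinger equation on $\R^d$ with discontinuous, piecewise smooth data of any size and any energy-subcritical power, globally in time in the defocusing case. At the energy-critical power we solve it for small piecewise analytic data. Above that power, no nonzero multiple of the indicator function of a ball has a solution in the scale-invariant Lebesgue space.
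\end{abstract}

\section{Introduction}\label{sec:intro}

Initial value problems (IVPs) for dispersive equations with a discontinuous initial condition (IC) arise whenever a wave is cut off by an aperture or released from a box. In one space dimension they are well understood. The jump is replaced at once by rapid oscillations of Gibbs type. This was shown by DiFranco and McLaughlin \cite{DM} for the integrable nonlinear Schr\"odinger (NLS) equation, and by Biondini and Trogdon \cite{BT} for linear equations of any order. Taylor \cite{T1} treated NLS equations without using integrability, in dimensions one and two.

In higher dimensions a second effect appears. The waves emitted by different parts of the surface of discontinuity meet along caustics, and they do so immediately, because high frequencies travel arbitrarily fast. For example, if the IC is the indicator function $\chi_B$ of the unit ball of $\R^d$, $d\ge3$, the solution of the linear Schr\"odinger equation has size $t^{-(d-2)/2}$ at the center as $t\downarrow0$. This is the analogue of Pinsky's phenomenon in Fourier inversion \cite{Pi}, and Taylor has drawn attention to it in connection with NLS equations \cite{T2}.\footnote{Taylor has also written notes on the three-dimensional problem, which we have not been able to consult. For the ball in $\R^3$ the linear solution is explicit, and we claim no priority for existence in that special case.} One is thus led to ask for which powers $\alpha>0$ the IVP
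\begin{equation}\label{e:NLS}
iu_t+\Delta u=F(u):=\mu|u|^\alpha u,\qquad u(0,\cdot)=u_0,\qquad x\in\R^d,
\end{equation}
can be solved when $u_0$ is piecewise smooth. Here $d\ge2$, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing).

The Sobolev theory gives a partial answer. A function with a jump lies in $H^\sigma$ only for $\sigma<1/2$, while the scaling exponent of \eqref{e:NLS} is $\sigma_c=d/2-2/\alpha$. The local theory of Cazenave and Weissler \cite{CW1} therefore applies only if $\alpha<4/(d-1)$. This leaves out the cubic equation in $\R^3$, for which small jumps are covered by the Besov space theory of Planchon \cite{Pl}. For $\alpha>4/(d-1)$ the data are supercritical, and in supercritical Sobolev spaces NLS equations are ill posed \cite{CCT}. As far as we know, the question has remained open in this range.

Here we show that the threshold for piecewise smooth data is the energy-critical power $4/(d-2)$, although the data have infinite energy. More precisely:
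\begin{enumerate}
\item[(i)] If $\alpha<4/(d-2)$, the IVP is locally well posed for every compactly supported, piecewise smooth IC. No smallness, symmetry or curvature is assumed, and the interfaces may have edges, corners, conical points and cusps. Defocusing solutions are global, and they scatter if $\alpha\ge4/d$ (Theorems~\ref{t:local} and~\ref{t:global}).
\item[(ii)] If $\alpha=4/(d-2)$, all small multiples of a piecewise analytic IC have global solutions (Theorem~\ref{t:critical}).
\item[(iii)] If $\alpha>4/(d-2)$ and $a\neq0$, the IC $a\chi_B$ has no solution that is bounded in the scale-invariant space $L^{d\alpha/2,\infty}$, on any time interval (Theorem~\ref{t:super}). For $\alpha\ge4/d$, the solutions in (i) and (ii) are locally bounded in this space.
\item[(iv)] Near the center of the ball the solution is described by a Bessel function in case (i), and by a solution of the nonlinear Helmholtz equation in case (ii) (Theorems~\ref{t:pinsky} and~\ref{t:helmholtz}).
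\end{enumerate}

The main step is a linear estimate. If $f$ is piecewise analytic, then $e^{it\Delta}f$ is bounded in $L^{2d/(d-2)}$ uniformly in $t$, just as if $f$ were in $H^1$. The Stein--Tomas theorem gives this bound on average in time. To pass to a fixed time, we write $e^{it\Delta}f(x)$ as a one-dimensional Fourier transform of the spherical means of $f$ about $x$. These means have a bounded number of singular points, and we deduce that each value of $|e^{it\Delta}f(x)|$ is controlled by its time averages. No classification of caustics is needed.

The use of o-minimality to reduce an oscillatory integral to the Fourier transform of a piecewise monotone function is taken from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. That paper also compares its bound with an average over the frequency, up to a logarithm, by an argument credited to Wright, Stein and Hua. We need a comparison with no loss and with very small weight on low frequencies. Once the linear estimate is known, the subcritical problem is solved by the classical iteration in $L^{\alpha+2}$ \cite{GV,Ka,CW2}.

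Two limitations should be stated. At the critical power we treat only small, piecewise analytic data. Above it, we do not exclude solutions in classes weaker than those of Theorem~\ref{t:super}.

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the results that we use and defines the data. Section~\ref{sec:linear} treats the linear IVP. Sections~\ref{sec:sub} and~\ref{sec:crit} treat subcritical and critical nonlinearities. In Section~\ref{sec:ball} we study the example of the ball for all powers. The technical estimates are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We first recall the standard estimates for the linear propagator and fix the notion of solution. We then describe the data, give some examples, and introduce the special function that appears at a focus.

\subsection{The linear propagator}

We write $\|\cdot\|_p$ and $\|\cdot\|_{p,q}$ for the norms of the Lebesgue and Lorentz spaces on $\R^d$, $p'$ for the conjugate exponent, and $\delta_hv=v(\cdot+h)-v$. Throughout,
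\[
r=\frac{2d}{d-2},\qquad s(p)=\frac dp-\frac{d-2}2 .
\]
For $d=2$, both $r$ and $4/(d-2)$ are infinite. Note that $s(p)>0$ if and only if $p<r$, and that $\alpha+2<r$ if and only if $\alpha<4/(d-2)$. Let
\[
S(t)g(x)=e^{it\Delta}g(x)=\frac1{(4\pi it)^{d/2}}\int_{\R^d}e^{i|x-y|^2/4t}g(y)\,dy,\qquad
\D G(t)=-i\int_0^tS(\tau)G(t-\tau)\,d\tau .
\]
The dispersive estimate reads
\begin{equation}\label{e:disp}
\|S(t)g\|_p\lesssim|t|^{s(p)-1}\|g\|_{p'},\qquad 2\le p\le\infty,
\end{equation}
and it implies
\begin{equation}\label{e:duh}
\|\D G(t)\|_p\lesssim\int_0^t(t-\tau)^{s(p)-1}\|G(\tau)\|_{p'}\,d\tau\lesssim t^{s(p)}\sup_{\tau\le t}\|G(\tau)\|_{p'},\qquad 2\le p<r .
\end{equation}
For $2\le p<r$ and $2/q=1-s(p)$ we have the Strichartz estimate \cite{Ca}
\begin{equation}\label{e:str}
\|S(t)g+\D G\|_{C_tL^2\cap L^q_tL^p}\lesssim\|g\|_2+\|G\|_{L^{q'}_tL^{p'}} .
\end{equation}
For $d\ge3$ its endpoint form is \cite[Theorem 10.1]{KT}
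\begin{equation}\label{e:KT}
\|S(t)g+\D G\|_{C_tL^2\cap L^2_tL^{r,2}}\lesssim\|g\|_2+\|G\|_{L^2_tL^{r',2}} .
\end{equation}
If $2\le p<r$ and $G\in L^\infty((0,T);L^{p'})$, then $\D G\in C([0,T];L^2\cap L^p)$. Continuity in $L^p$ holds because $\tau^{s(p)-1}\in L^m(0,T)$ for some $m>1$, and translation is continuous in $L^{m'}(\R;L^{p'})$. We also use repeatedly that
\begin{equation}\label{e:F}
|F(u)-F(v)|\lesssim(|u|+|v|)^\alpha|u-v| .
\end{equation}

\subsection{Weak solutions}

By time reversal it is enough to consider $t\ge0$.

\begin{definition}
A \emph{solution} of \eqref{e:NLS} on $[0,T]$ is a function $u\in C([0,T];L^2)$ such that $F(u)\in L^\infty((0,T);L^1+L^2)$ and, as tempered distributions,
\[
u(t)=S(t)u_0+\D F(u)(t),\qquad 0\le t\le T .
\]
A global solution \emph{scatters} if $S(-t)u(t)$ converges in $L^2$ as $t\to\infty$.
\end{definition}

\subsection{Discontinuous data}

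By \emph{subanalytic} we mean globally subanalytic, that is, definable in the real field expanded by the restricted analytic functions (see \cite{CM}). A complex function is subanalytic if the graphs of its real and imaginary parts are. This class contains the semialgebraic functions, and it is closed under sums, products and composition.

\begin{definition}\label{d:data}
A function on $\R^d$ is \emph{piecewise analytic} if it is bounded, compactly supported and subanalytic. A family $\{f_z\}_{z\in Z}$, $Z\subset\R^m$, is \emph{admissible} if $(z,x)\mapsto f_z(x)$ is bounded and subanalytic and all the $f_z$ vanish outside one ball. A function is \emph{piecewise smooth} if it is a finite sum of terms
\begin{equation}\label{e:ps}
\varphi\,f\,\chi_{\{\rho_1>0\}}\cdots\chi_{\{\rho_J>0\}},\qquad J\ge0,
\end{equation}
where $f$ is piecewise analytic, $\varphi\in C^\infty(\R^d)$, and each $\rho_j\in C^\infty(\R^d;\R)$ has nonzero gradient on $\{\rho_j=0\}$.
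\end{definition}

We need two facts about such functions.
\begin{itemize}
\item[(O1)] Suppose $g(z,y)$ is real and subanalytic, and $g(z,\cdot)$ is integrable for every $z$. Then $\int g(z,y)\,dy$ is a polynomial in subanalytic functions of $z$ and their logarithms (\cite{CLR}, \cite[Theorem 1.3]{CM}). In particular it is definable in the structure $\R_{\rm an,exp}$, which is o-minimal \cite{DMM}.
\item[(O2)] Suppose $A(z,\sigma)$, $\sigma\in\R$, is real and definable in $\R_{\rm an,exp}$, and let $k\ge1$. Then there is $n$ with the following property. For each $z$ one can remove at most $n$ points from $\R$ so that, on each remaining interval, $A(z,\cdot)$ is $C^k$ and $\partial_\sigma^kA(z,\cdot)$ does not change sign. This follows from $C^k$ cell decomposition and uniform finiteness \cite[Chapters 3 and 7]{vdD}.
\end{itemize}

By (O2) with $k=1$, the members $f$ of an admissible family have uniformly bounded variation on all lines parallel to a coordinate axis. Hence $\nabla f$ is a measure and, uniformly in the family,
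\begin{equation}\label{e:BV}
|\nabla f|(\R^d)\lesssim1,\qquad|\nabla f|(Q)\lesssim\ell^{d-1}\quad\text{for every cube $Q$ of side $\ell$}.
\end{equation}
Products of bounded $BV$ functions are $BV$. A piecewise smooth $u_0$ therefore lies in $BV\cap L^\infty$, so that
\begin{equation}\label{e:half}
\|\delta_hu_0\|_2\lesssim|h|^{1/2}.
\end{equation}

\subsection{Examples}

Let $\Omega$ be a bounded set defined by finitely many real analytic inequalities on $\R^d$, and let $\varphi$ be real analytic near $\overline\Omega$. Then $\varphi\chi_\Omega$ is piecewise analytic. This covers balls, polyhedra, cones and algebraic domains with cusps. The indicator functions of all simplices in a fixed ball form an admissible family. If $\Omega$ is a finite union or intersection of bounded $C^\infty$ domains and $\varphi\in C^\infty$, then $\varphi\chi_\Omega$ is piecewise smooth, whether or not the boundaries meet transversally.

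\subsection{Special functions}

Let $d\ge3$. The focus of the ball is described in terms of
\begin{equation}\label{e:W0}
W_0(y)=\frac{-i}{(2\pi i)^{d/2}}\int_{\mathbb S^{d-1}}e^{-iy\cdot\theta}\,d\theta=e^{-i\pi(d+2)/4}\,\frac{J_{d/2-1}(|y|)}{|y|^{d/2-1}} .
\end{equation}
This function satisfies $\Delta W_0+W_0=0$ and $|W_0(y)|\lesssim(1+|y|)^{-(d-1)/2}$.

\section{IVP for the linear equation}\label{sec:linear}

We start with piecewise analytic data, for which we obtain an endpoint estimate. We then pass to piecewise smooth data by approximation.

\subsection{Piecewise analytic data}

Let $f$ belong to an admissible family. We may assume that $f$ is real. Define
\begin{equation}\label{e:A}
A_x(\sigma)=\frac12\sigma^{\frac{d-2}2}\int_{\mathbb S^{d-1}}f(x+\sqrt\sigma\,\theta)\,d\theta=\frac d2\sigma^{\frac{d-2}2}\int_{0<|y|<1}f\Big(x+\sqrt\sigma\frac y{|y|}\Big)dy,\qquad\sigma>0,
\end{equation}
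and $A_x(\sigma)=0$ for $\sigma\le0$. Each $A_x$ is bounded and compactly supported. Put $\hat A(\lambda)=\int e^{i\lambda\sigma}A(\sigma)\,d\sigma$. Polar coordinates about $x$ give, for $t>0$,
\begin{equation}\label{e:polar}
|S(t)f(x)|=(\lambda/\pi)^{d/2}\,|\hat A_x(\lambda)|,\qquad\lambda=\frac1{4t}.
\end{equation}
By (O1), we may apply (O2) to $A_x$, with a number $n$ that depends neither on $x$ nor on the member of the family.

If $d=2$, the functions $A_x$ are uniformly bounded and have a bounded number of intervals of monotonicity. Their total variation is then uniformly bounded. Integration by parts gives $|\hat A_x(\lambda)|\lesssim1/\lambda$, that is, $\|S(t)f\|_\infty\lesssim1$.

If $d\ge3$, we introduce the time averages
\[
M_Tf(x)=\Big(\frac1T\int_0^T|S(\tau)f(x)|^2\,d\tau\Big)^{1/2}.
\]
Lemma~\ref{l:reverse} states that
\begin{equation}\label{e:reverse}
|S(t)f(x)|\lesssim\sum_{j\ge0}2^{-j}M_{2^jt}f(x).
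\end{equation}
Suppose that
\begin{equation}\label{e:prange}
\frac{2(d+1)}{d-1}\le p\le r,\qquad s:=s(p)<\frac1{2p},
\end{equation}
which is true for $p=r$ and for all $p<r$ close to $r$. Lemma~\ref{l:average} bounds $M_Tf$ by the sum of two functions. The first is independent of $T$ and lies in every $L^m$, $1\le m<\infty$. The second has $L^p$ norm $\bigo(T^s)$. Since $s<1$, we can sum in \eqref{e:reverse} and obtain
\begin{equation}\label{e:HE}
|S(t)f|\le H+E_t,\qquad\|H\|_m\lesssim_m1\quad(1\le m<\infty),\qquad\|E_t\|_p\lesssim t^s .
\end{equation}
For $p=r$ this gives $\|S(t)f\|_r\lesssim1$.

Next, the functions $\delta_hf$, $|h|\le1$, also form an admissible family, so \eqref{e:reverse} applies to them. If $p<r$, Lemma~\ref{l:average} gives $\|M_T\delta_hf\|_p\lesssim|h|^s$ for all $T$, and hence
\begin{equation}\label{e:besov}
\sup_t\|\delta_hS(t)f\|_p\lesssim|h|^s .
\end{equation}
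For $|h|>1$ this follows instead from the bounds in $L^2$ and $L^r$. We have proved the following.

\begin{theorem}\label{t:linear}
Let $d\ge2$. For every admissible family,
\[
\sup_z\,\sup_{t\in\R}\,\|S(t)f_z\|_{2d/(d-2)}<\infty .
\]
If $d\ge3$ and $p<r$ satisfies \eqref{e:prange}, then \eqref{e:HE} and \eqref{e:besov} also hold, uniformly in the family.
\end{theorem}

\begin{remark}
The exponent $r$ cannot be increased, by \eqref{e:linfocus} below. Also, the theorem is not a consequence of bounds in $BV\cap L^\infty$. Take $0\ne\varphi\in C_c^\infty$, $R=N^{-1/d}$ and $f(x)=e^{-iN|x|^2/2R}\varphi(x/R)$. These functions are bounded in $BV\cap L^\infty$ as $N\to\infty$. At $t=R/2N$, however, $\|S(t)f\|_p=cN^{(d-1)/2-d/p}$, which is unbounded for $p>2d/(d-1)$.
\end{remark}

\subsection{Piecewise smooth data}

Let $u_0$ have the form \eqref{e:ps}, let $k$ be a large integer and let $0<\delta\le1$. Cover the support of $f$ by $\bigo(\delta^{-d})$ disjoint cubes $Q$ of side $\delta$. Let $\varphi_Q$ and $\rho_{j,Q}$ be the Taylor polynomials of degree $k-1$ at the center of $Q$, and set
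\[
v_Q=\chi_Q\,\varphi_Q\,f\prod_j\chi_{\{\rho_{j,Q}>0\}} .
\]
The center and side of $Q$ and the Taylor coefficients range over a bounded set. For fixed $k$, therefore, all the $v_Q$ belong to a single admissible family, which does not depend on $\delta$.

On $Q$ we have $\varphi-\varphi_Q=\bigo(\delta^k)$, and the signs of $\rho_j$ and $\rho_{j,Q}$ can differ only where $|\rho_j|\lesssim\delta^k$. Within a fixed ball, the latter set has measure $\bigo(\delta^k)$. Since $r'\le2$, we get $\|u_0-\sum_Qv_Q\|_{r'}\lesssim\delta^{k/2}$. Theorem~\ref{t:linear} and \eqref{e:disp} now give
\[
\|S(t)u_0\|_r\lesssim_k\delta^{-d}+|t|^{-1}\delta^{k/2}.
\]
For $0<|t|\le1$ we choose $\delta=|t|^{2/k}$ and find $\|S(t)u_0\|_r\lesssim_k|t|^{-2d/k}$.

By \eqref{e:half} we have $u_0\in H^{1/4}$, so $\|S(t)u_0-u_0\|_2\lesssim|t|^{1/8}$. Interpolating, with $k$ large, shows that $S(t)u_0\to u_0$ in $L^p$ for each $2\le p<r$. Continuity at $t\ne0$ follows from continuity in $L^2$ and the bound \eqref{e:disp} in $L^r$. Thus:

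\begin{theorem}\label{t:smooth}
Let $d\ge2$ and let $u_0$ be piecewise smooth. Then $\|S(t)u_0\|_r=\bigo(|t|^{-\epsilon})$ as $t\to0$ for every $\epsilon>0$, and $S(\cdot)u_0\in C(\R;L^p)$ for $2\le p<r$.
\end{theorem}

\section{IVP with subcritical nonlinearity}\label{sec:sub}

In this section $0<\alpha<4/(d-2)$, $p=\alpha+2$, $s=s(p)\in(0,1)$ and $2/q=1-s$. The IC $u_0$ is the sum of a piecewise smooth function and a function in $H^1$. By Theorem~\ref{t:smooth} and the Sobolev embedding, $u_0$ belongs to
\[
Y=\{v\in L^2:\ S(\cdot)v\in C(\R;L^p)\}.
\]
We consider in turn
\begin{enumerate}
\item local well-posedness,
\item the behavior for large $t$ in the defocusing case, and
\item the uniform behavior for small $t$ in the plane.
\end{enumerate}

\subsection{Well-posedness}

\begin{theorem}\label{t:local}
There are $T^*\in(0,\infty]$ and a solution $u\in C([0,T^*);L^2\cap L^p)$ of \eqref{e:NLS} with the following properties.
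\begin{itemize}
\item[(a)] For $T<T^*$, $u$ is the only solution in $L^\infty((0,T);L^p)$. If $T^*<\infty$, then $\|u(t)\|_p$ is unbounded on $[0,T^*)$.
\item[(b)] Let $T<T^*$. Suppose that $v_n\in Y$ and $S(\cdot)v_n\to S(\cdot)u_0$ in $C([0,T];L^2\cap L^p)$. Then for large $n$ the solutions with ICs $v_n$ exist on $[0,T]$, and they converge to $u$ in the same space.
\item[(c)] Part (b) applies to the mollifications of $u_0$. It also applies if $u_0$ and the $v_n$ lie in one admissible family and $v_n\to u_0$ in $L^2$. Moreover $\|u(t)\|_2=\|u_0\|_2$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{e:duh}, \eqref{e:F} and H\"older's inequality,
\begin{equation}\label{e:lip}
\|\D F(u)(t)-\D F(v)(t)\|_p\lesssim\int_0^t(t-\tau)^{s-1}\big(\|u(\tau)\|_p+\|v(\tau)\|_p\big)^\alpha\|u(\tau)-v(\tau)\|_p\,d\tau .
\end{equation}
For any $U\in C([0,\infty);L^2\cap L^p)$ and small $T$, the map $u\mapsto U+\D F(u)$ is therefore a contraction on a ball of $C([0,T];L^p)$. Its fixed point is continuous in $L^2$ by \eqref{e:str}. Taking $U=S(\cdot)u_0$ gives a local solution for every IC in $Y$. Uniqueness follows from \eqref{e:lip} and Gronwall's inequality with an integrable singular kernel.

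Let $[0,T^*)$ be the maximal interval. Suppose that $T^*<\infty$ and that $\|u(t)\|_p$ is bounded. Then $U=S(\cdot)u_0+\D(\chi_{[0,T^*)}F(u))$ lies in $C([0,\infty);L^2\cap L^p)$. The contraction argument, started at $T^*$ with this $U$, extends the solution. This contradiction proves (a).

Let $u_n$ be the solution with IC $v_n$, and let $\epsilon_n=\sup_{t\le T}\|S(t)(v_n-u_0)\|_p$. As long as $t\le T$ and $\|u_n-u\|_p\le1$, Gronwall's inequality gives $\|u_n-u\|_p\le C\epsilon_n$, with $C$ independent of $n$. By continuity and (a), for large $n$ this holds on all of $[0,T]$. Convergence in $L^2$ then follows from \eqref{e:str}. This proves (b).

Mollification commutes with $S(t)$ and converges uniformly on the compact subset $\{S(t)u_0:0\le t\le T\}$ of $L^2\cap L^p$. In an admissible family, we interpolate between convergence in $L^2$ and the bound of Theorem~\ref{t:linear}. Finally, for an IC in $H^1$, the $H^1$ solution conserves mass and energy \cite[Chapter 4]{Ca}. It therefore persists as long as its $L^p$ norm is bounded, and by (a) it is the solution constructed here. Conservation of mass passes to the limit.
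\end{proof}

\subsection{Long-time behavior}

\begin{theorem}\label{t:global}
Let $\mu=1$ and $|x|u_0\in L^2$, as is the case for every piecewise smooth IC. Then $T^*=\infty$ and $u(t)\in H^1_\loc$ for all $t>0$. If $\alpha\ge4/d$, then $\|u(t)\|_p\lesssim t^{-2/p}$ and $u$ scatters.
\end{theorem}

\begin{proof}
The solutions with mollified ICs satisfy the pseudoconformal law (\cite{GV}, \cite[Theorem 7.2.1]{Ca}), which is \eqref{e:pc} below with equality. Theorem~\ref{t:local} and weak lower semicontinuity give, for $t<T^*$,
\begin{equation}\label{e:pc}
\|(x+2it\nabla)u(t)\|_2^2+\frac{8t^2}p\|u(t)\|_p^p\le\|xu_0\|_2^2+\frac{4(4-d\alpha)}p\int_0^t\tau\|u(\tau)\|_p^p\,d\tau .
\end{equation}
Gronwall's inequality, started at any $t_0\in(0,T^*)$, bounds $\|u(t)\|_p$ on bounded subintervals of $[t_0,T^*)$. Hence $T^*=\infty$. The first term of \eqref{e:pc} shows that $u(t)\in H^1_\loc$.

If $\alpha\ge4/d$, the last term of \eqref{e:pc} is nonpositive, which gives the decay. Since $sp=2-(d-2)\alpha/2<2\alpha$, the function $V(t)=\|u(t)\|_p^\alpha$ lies in $L^{1/s}(0,\infty)$. Because $1/q'=s+1/q$, \eqref{e:str} gives on each interval $[T_1,T_2]$
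\[
\|u\|_{L^q_tL^p}\lesssim\|u_0\|_2+\|V\|_{L^{1/s}(T_1,\infty)}\|u\|_{L^q_tL^p}.
\]
Taking $T_1$ large, we get $u\in L^q((0,\infty);L^p)$ and $F(u)\in L^{q'}((0,\infty);L^{p'})$. Scattering follows from \eqref{e:str}.
\end{proof}

\subsection{Short-time behavior in the plane}

Let $d=2$ and $\alpha\ge1$, and work on a short interval $[0,T]$. For $p\le m<\infty$ we have $2\le m'(\alpha+1)\le p$, so $F(u)$ is bounded in $L^{m'}$. By \eqref{e:duh} and Theorem~\ref{t:smooth}, $u$ is then bounded in $L^m$ for every $2\le m<\infty$. Next, \eqref{e:str} gives
\[
\|\delta_hu\|_{C_tL^2\cap L^q_tL^p}\lesssim\|\delta_hu_0\|_2+T^s\|u\|^\alpha_{L^\infty_tL^p}\|\delta_hu\|_{L^q_tL^p}.
\]
For small $T$, this and \eqref{e:half} imply $\|\delta_hu(t)\|_2\lesssim|h|^{1/2}$. For $4<m<\infty$ it follows that
\[
\|\delta_hF(u)\|_{m'}\lesssim\|u\|^\alpha_{2\alpha m/(m-2)}\|\delta_hu\|_2\lesssim|h|^{1/2}.
\]
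By \eqref{e:duh}, the norm of $\D F(u)(t)$ in the Besov space $B^{1/2}_{m,\infty}(\R^2)$ is $\bigo(t^{2/m})$. This space embeds in $L^\infty$, because $1/2>2/m$. Taking $m$ close to $4$, we find that the Gibbs oscillations of $u$ are those of the linear solution, even at corners and cusps:

\begin{proposition}
If $d=2$ and $\alpha\ge1$, then $\|u(t)-S(t)u_0\|_\infty=\bigo(t^{1/2-\epsilon})$ as $t\downarrow0$, for every $\epsilon>0$.
\end{proposition}

\section{IVP with critical nonlinearity}\label{sec:crit}

Now let $d\ge3$ and $\alpha=4/(d-2)$, so that $\alpha+2=d\alpha/2=r$. The kernel in \eqref{e:lip} is no longer integrable, and we use the extra smoothness in \eqref{e:besov}. Fix $p<r$ so close to $r$ that \eqref{e:prange} and Lemma~\ref{l:endpoint} both hold, and put
\[
s=s(p),\qquad\frac1b=\frac1p+\frac2d,\qquad[v]=\sup_{h\ne0}|h|^{-s}\|\delta_hv\|_{p,\infty}.
\]
We have the Sobolev inequality
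\begin{equation}\label{e:sob}
\|v\|_{r,\infty}\lesssim[v],\qquad v\in L^2 .
\end{equation}
Indeed, let $[v]=1$, and let $P_N$, $N\in2^{\mathbb Z}$, be the Littlewood--Paley projections to $N/2\le|\xi|\le2N$. Their kernels have mean zero, so $\|P_Nv\|_{p,\infty}\lesssim N^{-s}$. Bernstein's inequality gives $\|P_Nv\|_\infty\lesssim N^{d/p-s}=N^{d/r}$. Given $\lambda>0$, choose $N_0\sim\lambda^{r/d}$ with $\sum_{N\le N_0}\|P_Nv\|_\infty\le\lambda/2$. Then $|\{|v|>\lambda\}|\lesssim(\lambda N_0^s)^{-p}\sim\lambda^{-r}$.

\begin{theorem}\label{t:critical}
Let $f$ be piecewise analytic. For every sufficiently small $a\in\mathbb C$, the IVP \eqref{e:NLS} with $u_0=af$ has a global solution, which scatters and satisfies
\begin{equation}\label{e:critbound}
\sup_{t\ge0}\big([u(t)]+\|u(t)\|_{r,\infty}\big)\lesssim|a| .
\end{equation}
There is $\eta_0=\eta_0(d)>0$ such that, on any interval $[0,T]$, it is the only solution with $\sup_t\|u(t)\|_{r,\infty}\le\eta_0$.
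\end{theorem}

\begin{proof}
Let $\eta=2|a|\sup_t[S(t)f]$, which is finite by Theorem~\ref{t:linear}. Set
\[
X=C_b([0,\infty);L^2)\cap L^2((0,\infty);L^{r,2}),\qquad K=\{u\in X:\ [u(t)]\le\eta\text{ for all }t\}.
\]
By Fatou's lemma, $K$ is closed in $X$. For $u\in K$, \eqref{e:sob} gives $\||u|^\alpha\|_{d/2,\infty}\lesssim\eta^\alpha$. By \eqref{e:F} and H\"older's inequality in Lorentz spaces, for $u,v\in K$,
\[
\|\delta_hF(u)\|_{b,\infty}\lesssim\eta^{1+\alpha}|h|^s,\qquad\|F(u)-F(v)\|_{r',2}\lesssim\eta^\alpha\|u-v\|_{r,2}.
\]
Lemma~\ref{l:endpoint} and \eqref{e:KT} then give
\[
[\D F(u)(t)]\lesssim\eta^{1+\alpha},\qquad\|\D F(u)-\D F(v)\|_X\lesssim\eta^\alpha\|u-v\|_X .
\]
For small $\eta$, the map $u\mapsto aS(\cdot)f+\D F(u)$ is thus a contraction of $K$. Its fixed point scatters because $F(u)\in L^2((0,\infty);L^{r',2})$.

Let $u,v$ be two solutions on $[0,T]$ bounded by $\eta_0$ in $L^{r,\infty}$. They are bounded in $L^2\cap L^{r,\infty}\subset L^{p,\infty}$. Lemma~\ref{l:endpoint} gives $\sup_t\|u-v\|_{p,\infty}\lesssim\eta_0^\alpha\sup_t\|u-v\|_{p,\infty}$, so $u=v$ if $\eta_0$ is small.
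\end{proof}

\section{Example solutions with a perfect focus}\label{sec:ball}

We now take $d\ge3$ and $u_0=a\chi_B$, and examine the solution near the center of the ball as $t\downarrow0$. The distinction between a linear and a nonlinear focus is familiar from semiclassical geometric optics \cite{Car}. Here the small parameter is the time itself.

For a function $v(t,x)$ and $t>0$, define
\[
R_tv(\tau,y)=(2t)^{\frac{d-2}2}e^{-i/4t}\,v(t+4t^2\tau,\,2ty),\qquad\tau\ge-\frac1{4t}.
\]
For every $m$, and likewise for weak norms,
\begin{equation}\label{e:scale}
\|R_tv(\tau)\|_m=(2t)^{-s(m)}\|v(t+4t^2\tau)\|_m .
\end{equation}

We first compute the linear solution. Let $j(y)=\int_{\mathbb S^{d-1}}e^{-iy\cdot\theta}d\theta$. Polar coordinates and one integration by parts give
\begin{align*}
S(t)\chi_B(2ty)&=\frac{e^{it|y|^2}}{(4\pi it)^{d/2}}\int_0^1e^{i\rho^2/4t}j(\rho y)\rho^{d-1}d\rho\\
&=\frac{-2it\,e^{it|y|^2}}{(4\pi it)^{d/2}}\Big(e^{i/4t}j(y)-\int_0^1e^{i\rho^2/4t}\,\partial_\rho\big(\rho^{d-2}j(\rho y)\big)\,d\rho\Big).
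\end{align*}
By van der Corput's lemma the last integral is $\bigo(t^{1/2})$, locally uniformly in $y$. Also $1/(4(t+4t^2\tau))=1/(4t)-\tau+\bigo(t)$. Therefore
\begin{equation}\label{e:linfocus}
R_t[S(\cdot)\chi_B](\tau,y)\to e^{-i\tau}W_0(y)\quad\text{as }t\downarrow0,\text{ locally uniformly in }(\tau,y).
\end{equation}
The next lemma says when the nonlinear term is negligible on this scale.

\begin{lemma}\label{l:focus}
If $2\le m<r$ and $G\in C([0,T];L^{m'})$, then $R_t\D G(0,\cdot)\to0$ in $L^2_\loc$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Let $g$ be a Schwartz function of $x$ alone. Then $\|\D g(t)\|_\infty\lesssim t$, so $R_t\D g(0,\cdot)\to0$ uniformly. By \eqref{e:duh} and \eqref{e:scale},
\[
\limsup_{t\downarrow0}\|R_t\D(G-g)(0,\cdot)\|_m\lesssim\|G(0)-g\|_{m'},
\]
and the right-hand side can be made arbitrarily small.
\end{proof}

\subsection{Subcritical powers}

The solution of Theorem~\ref{t:local} has $F(u)\in C([0,T];L^{(\alpha+2)'})$. Lemma~\ref{l:focus} and \eqref{e:linfocus} give at once:

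\begin{theorem}\label{t:pinsky}
If $\alpha<4/(d-2)$ and $a\in\mathbb C$, then $(2t)^{(d-2)/2}e^{-i/4t}u(t,2ty)\to aW_0(y)$ in $L^2_\loc$ as $t\downarrow0$.
\end{theorem}

\subsection{The critical power}

We use the exponents $p,s,b$ of Section~\ref{sec:crit}.

\begin{theorem}\label{t:helmholtz}
Let $\alpha=4/(d-2)$, let $a$ be small, and let $u$ be the solution of Theorem~\ref{t:critical} with $f=\chi_B$. Then $(2t)^{(d-2)/2}e^{-i/4t}u(t,2ty)\to W_a(y)$ in $L^2_\loc$ as $t\downarrow0$. The limit is radial and satisfies
\[
\Delta W_a+W_a=\mu|W_a|^\alpha W_a,\qquad\|W_a-aW_0\|_{p,\infty}\lesssim|a|^{1+\alpha}.
\]
\end{theorem}

In particular $W_a\ne aW_0$ when $a\ne0$. Small solutions of nonlinear Helmholtz equations near a given linear solution were constructed by Guti\'errez \cite{Gu}.

\begin{proof}
We may assume $|a|\le1$. Let $w=\D F(u)$, so that $|u|\le H+E_t+|w|$ by \eqref{e:HE}. Where $|u|\le2H$, we have $|F(u)|\lesssim H^{\alpha+1}\in L^{p'}$. Elsewhere, $|F(u)|\le2|u|^\alpha(E_t+|w|)$. We apply \eqref{e:duh} to the first part and Lemma~\ref{l:endpoint} to the second. The finite quantity $\omega(T)=\sup_{t\le T}\|w(t)\|_{p,\infty}$ then satisfies $\omega(T)\lesssim T^s+|a|^\alpha(T^s+\omega(T))$, so $\omega(T)\lesssim T^s$. By \eqref{e:scale} and \eqref{e:critbound}, for $|\tau|\le1/(4t)$,
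\begin{equation}\label{e:resc}
\|R_tw(\tau)\|_{p,\infty}\lesssim1,\qquad[R_tu(\tau)]+\|R_tu(\tau)\|_{r,\infty}\lesssim|a| .
\end{equation}

The second bound and the Kolmogorov--Riesz theorem show that the functions $R_tu(\tau)$ lie in a compact subset of $L^2_\loc$. Since $R_tu$ solves the NLS equation, its $\tau$-derivative is bounded in $H^{-d-2}_\loc$. By the Arzel\`a--Ascoli theorem, every sequence $t\downarrow0$ has a subsequence along which $R_tu\to U$ in $L^2_\loc$, locally uniformly in $\tau\in\R$. We have $W_0\in L^p$ because $p>2d/(d-1)$. So \eqref{e:linfocus} and \eqref{e:resc} give
\begin{equation}\label{e:class}
\sup_\tau\|U(\tau)\|_{p,\infty}<\infty,\qquad\sup_\tau\|U(\tau)\|_{r,\infty}\lesssim|a| .
\end{equation}
Because $\alpha+1<r$, we also have $F(R_tu(\tau))\to F(U(\tau))$ in $L^1_\loc$ for each $\tau$.

We claim that
\begin{equation}\label{e:limit}
U(\tau)=ae^{-i\tau}W_0-i\int_0^\infty S(\sigma)F(U(\tau-\sigma))\,d\sigma .
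\end{equation}
To see this, start from
\[
R_tw(\tau)=-i\int_0^{\tau+1/4t}S(\sigma)F(R_tu(\tau-\sigma))\,d\sigma,
\]
apply $\delta_h$, and integrate against a Schwartz function $g$. By \eqref{e:resc}, $\delta_hF(R_tu)$ is bounded in $L^{b,\infty}$. The integrand thus converges for each $\sigma$, and it is dominated by $C\|S(\sigma)g\|_{b',1}$, which is integrable (see Appendix~\ref{a:endpoint}). Hence the difference of the two sides of \eqref{e:limit} is annihilated by every $\delta_h$. It lies in $L^{p,\infty}$, by \eqref{e:class} and Lemma~\ref{l:endpoint}, so it vanishes.

By Lemma~\ref{l:endpoint} again, \eqref{e:limit} has at most one solution satisfying \eqref{e:class} when $a$ is small. Therefore the whole family $R_tu$ converges. Moreover, $U$ is invariant under the symmetries of \eqref{e:limit}, which include rotations and the maps $U\mapsto e^{i\theta}U(\cdot+\theta)$, $\theta\in\R$. So $U=e^{-i\tau}W_a(y)$ with $W_a$ radial. As a limit of solutions, $U$ solves the NLS equation, and this is the stated equation for $W_a$. Finally, \eqref{e:limit} gives $\|W_a-aW_0\|_{p,\infty}\lesssim|a|^\alpha\|W_a\|_{p,\infty}$, which implies the last estimate.
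\end{proof}

\subsection{Supercritical powers}

\begin{theorem}\label{t:super}
Let $\alpha>4/(d-2)$, $\mu=\pm1$, $a\ne0$ and $T>0$. The IVP \eqref{e:NLS} with $u_0=a\chi_B$ has no solution in $L^\infty((0,T);L^m)$ for any $m>2d(\alpha+1)/(d+2)$. In particular, it has no solution in $L^\infty((0,T);L^{d\alpha/2,\infty})$.
\end{theorem}

\begin{proof}
We have $2d/(d+2)=r'$, and the assumption on $\alpha$ gives
\[
r<r'(\alpha+1)<d\alpha/2 .
\]
Suppose that $u$ is a solution bounded in $L^m$. Choose $\beta\in(r',2)$ with $\beta(\alpha+1)<m$. Interpolation with $C([0,T];L^2)$ gives $u\in C([0,T];L^{\beta(\alpha+1)})$, so $F(u)\in C([0,T];L^\beta)$. Since $2<\beta'<r$, Lemma~\ref{l:focus} and \eqref{e:linfocus} show that $R_tu(0,\cdot)\to aW_0\ne0$ in $L^2_\loc$. On the other hand $s(m)<0$, so $R_tu(0,\cdot)\to0$ in $L^m$ by \eqref{e:scale}. This is a contradiction. The last assertion follows because $L^2\cap L^{d\alpha/2,\infty}\subset L^m$ for $2<m<d\alpha/2$.
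\end{proof}

\section*{Appendix}
\setcounter{subsection}{0}\setcounter{equation}{0}\setcounter{theorem}{0}
\renewcommand\thesubsection{A.\Roman{subsection}}
\renewcommand\theequation{A.\arabic{equation}}
\renewcommand\thetheorem{A.\arabic{theorem}}

\subsection{Comparison of the solution with its time averages}

We begin with an inequality for functions of one variable.

\begin{lemma}\label{l:1d}
Let $k\ge1$, let $A\in L^1\cap L^2(\R)$ be real, and let $\Sigma\subset\R$ have at most $n$ points. Suppose that on each component of $\R\setminus\Sigma$ the function $A$ is $C^k$ and $A^{(k)}$ does not change sign. Then, for all $\lambda>0$,
\[
|\hat A(\lambda)|^2\le\frac{C_{n,k}}\lambda\int_0^\infty\min(1,\eta/\lambda)^{2k-2}\,|\hat A(\eta)|^2\,d\eta .
\]
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is nonempty. Put $h=\pi/\lambda$, $\varrho(\sigma)=\operatorname{dist}(\sigma,\Sigma)$ and
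\[
I=h^{1/2}\big\|\min(1,h|\eta|)^{k-1}\hat A(\eta)\big\|_{L^2(\R)} .
\]
Since $|\hat A|$ is even, we must show that $|\hat A(\lambda)|\lesssim I$. The Fourier transform of $\delta_h^kA$ at $\lambda$ equals $(-2)^k\hat A(\lambda)$. It therefore suffices to prove $\|\delta_h^kA\|_1\lesssim I$.

The set $\{\varrho\le(k+1)h\}$ has measure $\bigo(h)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, it contributes at most $Ch^{1/2}\|\delta_h^kA\|_2\lesssim I$.

Outside this set, $\delta_h^kA(\sigma)=\int_{[0,h]^k}A^{(k)}(\sigma+\theta_1+\dots+\theta_k)\,d\theta$. The remaining contribution is thus at most $h^k\int_{\varrho\ge h}|A^{(k)}|$. Let $\ell=2^jh$, $j\ge0$. The set $\{\ell\le\varrho<2\ell\}$ is covered by at most $6n$ intervals $|\sigma-c|\le\ell/2$ with $\varrho(c)\ge\ell$. Fix an even function $0\le\psi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. Since $A^{(k)}$ has one sign on $(c-\ell,c+\ell)$, integration by parts and Plancherel's theorem give
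\[
\int_{|\sigma-c|\le\ell/2}|A^{(k)}|\,d\sigma\le\Big|\int\psi\Big(\frac{\sigma-c}\ell\Big)A^{(k)}(\sigma)\,d\sigma\Big|\lesssim\int_\R|\eta|^k\,\ell|\hat\psi(\ell\eta)|\,|\hat A(\eta)|\,d\eta .
\]
The sum of $\ell|\hat\psi(\ell\eta)|$ over $\ell=2^jh$ is at most $C|\eta|^{-1}(1+h|\eta|)^{-k}$. Consequently
\[
h^k\int_{\varrho\ge h}|A^{(k)}|\,d\sigma\lesssim h\int_\R\frac{\min(1,h|\eta|)^{k-1}}{1+h|\eta|}\,|\hat A(\eta)|\,d\eta\lesssim I,
\]
by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:reverse}
For every admissible family of real functions, \eqref{e:reverse} holds for all $x\in\R^d$ and $t>0$, with a constant that depends only on the family.
\end{lemma}

\begin{proof}
By (O1) and (O2), Lemma~\ref{l:1d} applies to the function $A_x$ of \eqref{e:A} with $k=d+1$ and a uniform $n$. Substitute $\eta=\lambda/\theta$ and use \eqref{e:polar} at the times $t$ and $\theta t$. This gives
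\[
|S(t)f(x)|^2\lesssim\int_0^\infty\min(1,\theta^{-2d})\,\theta^{d-2}\,|S(\theta t)f(x)|^2\,d\theta .
\]
The weight is at most $\min(1,\theta^{-3})$. The right-hand side is therefore bounded by $C\sum_{j\ge0}4^{-j}M_{2^jt}f(x)^2$, and we take square roots.
\end{proof}

\subsection{Estimation of the time averages}

Let $d\ge3$ and let $p,s$ satisfy \eqref{e:prange}. The Stein--Tomas theorem \cite[Chapter IX]{St} states that $\|\int_{\mathbb S^{d-1}}e^{ix\cdot\theta}\phi(\theta)\,d\theta\|_p\lesssim\|\phi\|_{L^2(\mathbb S^{d-1})}$ for $p\ge2(d+1)/(d-1)$. It has the following well-known consequence. If the Fourier transform $\hat g$ is supported in $N/4\le|\xi|\le4N$, then
\begin{equation}\label{e:ST}
\Big\|\Big(\int_\R|S(t)g|^2dt\Big)^{1/2}\Big\|_p\lesssim N^{-s}\|g\|_2 .
\end{equation}
Indeed, by scaling we may take $N=1$. Plancherel's theorem in $t$ gives
\[
\int_\R|S(t)g(x)|^2dt=c\int_{1/4}^4\Big|\int_{\mathbb S^{d-1}}e^{i\rho x\cdot\theta}\hat g(\rho\theta)\,d\theta\Big|^2\rho^{2d-3}\,d\rho,
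\]
and one applies Minkowski's inequality in $L^{p/2}$ and the Stein--Tomas theorem.

\begin{lemma}\label{l:average}
Uniformly for $f$ in an admissible family and $T>0$, we have $M_Tf\le\mathcal H+\mathcal E_T$, where $\mathcal H$ is independent of $T$ and
\[
\|\mathcal H\|_m\lesssim_m1\quad(1\le m<\infty),\qquad\|\mathcal E_T\|_p\lesssim T^s .
\]
If $p<r$, then also $\|M_T\delta_hf\|_p\lesssim|h|^s$.
\end{lemma}

\begin{proof}
Write $f=\sum_Nf_N$ over $N=1,2,4,\dots$, where $f_N=P_Nf$ for $N\ge2$ and $f_1$ contains the low frequencies. For $N\ge2$, $f_N$ is the convolution of $\nabla f$ with a kernel of $L^1$ norm $\bigo(1/N)$. Also $\|f_N\|_\infty\lesssim1$. So \eqref{e:BV} gives
\begin{equation}\label{e:fN}
\|f_N\|_m\lesssim N^{-1/m}\quad(1\le m\le\infty),\qquad\|f_N\|^2_{L^2(Q)}\lesssim\ell^{d-1}/N
\end{equation}
for every cube $Q$ of side $\ell$. Let $\Phi_N(x)=N^d(1+N|x|)^{-d-1}$. We claim that, for $N\ge2$,
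\begin{equation}\label{e:claim}
M_Tf_N\le C\,\Phi_N*|f_N|+\mathcal E_{N,T},\qquad\|\mathcal E_{N,T}\|_p\lesssim N^{-s}\min\big((NT)^{1/p-s},(NT)^{-1/2}\big).
\end{equation}

Let $\tilde P_N$ be a smooth projection to $N/4\le|\xi|\le4N$ with $\tilde P_Nf_N=f_N$, and let $K_t$ be the kernel of $S(t)\tilde P_N$. Put $\ell=NT$. There are three cases.

If $\ell\ge1$, take $\mathcal E_{N,T}=M_Tf_N$. Its $L^p$ norm is at most $CT^{-1/2}N^{-s}N^{-1/2}$, by \eqref{e:ST} and \eqref{e:fN}.

If $\ell\le1/N$, then $N^2T\le1$ and $|K_t|\lesssim\Phi_N$ for $0\le t\le T$. We take $\mathcal E_{N,T}=0$.

Suppose that $1/N<\ell<1$. For $0\le t\le T$ and $|x|\ge16\ell$, the phase $x\cdot\xi-t|\xi|^2$ has gradient at least $|x|/2$ on $|\xi|\le4N$. Integration by parts gives $|K_t(x)|\lesssim\Phi_N(x)$ there. Tile $\R^d$ by cubes $Q$ of side $\ell$, and let $Q^*$ be the concentric cube of side $33\ell$. The pointwise bound in \eqref{e:claim} then holds with
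\[
\mathcal E_{N,T}=\sum_Q\chi_Q\,M_T\tilde P_N(\chi_{Q^*}f_N).
\]
The cubes $Q^*$ have bounded overlap, so \eqref{e:fN} gives
\[
\sum_Q\|f_N\|^p_{L^2(Q^*)}\lesssim(\ell^{d-1}/N)^{p/2-1}N^{-1}.
\]
Applying \eqref{e:ST} to each term, we obtain
\[
\|\mathcal E_{N,T}\|_p\lesssim T^{-1/2}N^{-s}N^{-1/2}\ell^{(d-1)(1/2-1/p)}=N^{-s}\ell^{1/p-s}.
\]
This proves \eqref{e:claim}.

For $N=1$, Bernstein's inequality gives $\|S(t)f_1-f_1\|_p\lesssim\min(1,t)$. By Minkowski's inequality, $M_Tf_1\le|f_1|+\mathcal E_{1,T}$ with $\|\mathcal E_{1,T}\|_p\lesssim\min(1,T)\le T^s$. Now set
\[
\mathcal H=|f_1|+C\sum_{N\ge2}\Phi_N*|f_N|,\qquad\mathcal E_T=\sum_{N\ge1}\mathcal E_{N,T}.
\]
The bound for $\mathcal H$ follows from \eqref{e:fN}. Since $2s<1/p$,
\[
\|\mathcal E_T\|_p\lesssim T^s+T^s\sum_N\min\big((NT)^{1/p-2s},(NT)^{-1/2-s}\big)\lesssim T^s .
\]

The same estimates give $\|M_Tf_N\|_p\lesssim N^{-s}$ for all $N\ge1$. Moreover, $\delta_hf_N=\kappa*f_N$ for a kernel with $\|\kappa\|_1\lesssim\min(1,N|h|)$, and $M_T(\kappa*f_N)\le|\kappa|*M_Tf_N$. If $p<r$, then $0<s<1$ and
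\[
\|M_T\delta_hf\|_p\lesssim\sum_N\min(1,N|h|)\,N^{-s}\lesssim|h|^s .\qedhere
\]
\end{proof}

\subsection{The Duhamel integral at the critical exponent}\label{a:endpoint}

The following weak-type estimate is a Schr\"odinger analogue of those of Meyer and Yamazaki for the heat and Stokes semigroups (see \cite{Ya}). Its proof uses the dyadic decomposition in time of \cite{KT,Fo}.

\begin{lemma}\label{l:endpoint}
Let $d\ge3$, let $p<r$ be sufficiently close to $r$, and let $1/b=1/p+2/d$. Then
\[
\Big\|\int_0^\infty S(\tau)G(\tau)\,d\tau\Big\|_{p,\infty}\lesssim\sup_\tau\|G(\tau)\|_{b,\infty}.
\]
In particular, $\|\D G(t)\|_{p,\infty}\lesssim\sup_{\tau\le t}\|G(\tau)\|_{b,\infty}$.
\end{lemma}

\begin{proof}
We have $1/b'=2/r-1/p$, so $r<b'<\infty$ and $s(b')<0$. For a Schwartz function $g$, \eqref{e:disp} and interpolation give $\|S(\tau)g\|_{b',1}\lesssim_g(1+\tau)^{s(b')-1}$. This is integrable, so the integral in the statement converges as a tempered distribution.

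Consider the estimate
\[
\int_1^2\|S(\tau)g\|_m\,d\tau\lesssim\|g\|_{n'} .
\]
It holds when $(1/n,1/m)$ equals $(0,0)$, $(1/2,1/2)$ or $(1/2,1/r)$, by \eqref{e:disp} and \eqref{e:KT}. By interpolation it holds in the triangle with these vertices. The point $(1/p,1/b')$ is interior to this triangle when $p<r$ is close to $r$. Since $L^{m_0}\cap L^{m_1}\subset L^{b',1}$ for $m_0<b'<m_1$, we get $\int_1^2\|S(\tau)g\|_{b',1}\,d\tau\lesssim\|g\|_{n'}$ for all $n$ near $p$.

Normalize $\sup_\tau\|G(\tau)\|_{b,\infty}=1$, and let $I_R=\int_R^{2R}S(\tau)G(\tau)\,d\tau$ for $R\in2^{\mathbb Z}$. Duality and scaling give, for $n$ near $p$,
\[
\|I_R\|_n\lesssim R^{1+\frac d2(\frac1n-\frac1b)}=R^{\frac d2(\frac1n-\frac1p)} .
\]
Fix two such exponents $n_0<p<n_1$. Given $\lambda>0$, choose $R_0$ with $R_0^{d/2}\sim\lambda^{-p}$. We sum the terms with $R\le R_0$ in $L^{n_0}$ and the others in $L^{n_1}$. Chebyshev's inequality then gives
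\[
\Big|\Big\{\Big|\sum_RI_R\Big|>\lambda\Big\}\Big|\lesssim\sum_{i=0,1}\lambda^{-n_i}R_0^{\frac d2(1-n_i/p)}\lesssim\lambda^{-p}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, ``A stationary set method for estimating oscillatory integrals'', arXiv:2103.08844.
\bibitem{BT} G. Biondini and T. Trogdon, ``Gibbs phenomenon for dispersive PDEs on the line'', \textit{SIAM J. Appl. Math.} \textbf{77}, 813--837 (2017).
\bibitem{Car} R. Carles, ``Geometric optics with caustic crossing for some nonlinear Schr\"odinger equations'', \textit{Indiana Univ. Math. J.} \textbf{49}, 475--551 (2000).
\bibitem{Ca} T. Cazenave, \textsl{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10 (AMS, 2003).
\bibitem{CW1} T. Cazenave and F. B. Weissler, ``The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$'', \textit{Nonlinear Anal.} \textbf{14}, 807--836 (1990).
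\bibitem{CW2} T. Cazenave and F. B. Weissler, ``Asymptotically self-similar global solutions of the nonlinear Schr\"odinger and heat equations'', \textit{Math. Z.} \textbf{228}, 83--120 (1998).
\bibitem{CCT} M. Christ, J. Colliander and T. Tao, ``Ill-posedness for nonlinear Schr\"odinger and wave equations'', arXiv:math/0311048.
\bibitem{CM} R. Cluckers and D. J. Miller, ``Stability under integration of sums of products of real globally subanalytic functions and their logarithms'', \textit{Duke Math. J.} \textbf{156}, 311--348 (2011).
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, ``Nature log-analytique du volume des sous-analytiques'', \textit{Illinois J. Math.} \textbf{44}, 884--888 (2000).
\bibitem{DM} J. C. DiFranco and K. T.-R. McLaughlin, ``A nonlinear Gibbs-type phenomenon for the defocusing nonlinear Schr\"odinger equation'', \textit{Int. Math. Res. Pap.} \textbf{2005}, 403--459 (2005).
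\bibitem{vdD} L. van den Dries, \textsl{Tame Topology and O-minimal Structures} (Cambridge University Press, 1998).
\bibitem{DMM} L. van den Dries, A. Macintyre and D. Marker, ``The elementary theory of restricted analytic fields with exponentiation'', \textit{Ann. of Math.} \textbf{140}, 183--205 (1994).
\bibitem{Fo} D. Foschi, ``Inhomogeneous Strichartz estimates'', \textit{J. Hyperbolic Differ. Equ.} \textbf{2}, 1--24 (2005).
\bibitem{GV} J. Ginibre and G. Velo, ``On a class of nonlinear Schr\"odinger equations. I, II'', \textit{J. Funct. Anal.} \textbf{32}, 1--71 (1979).
\bibitem{Gu} S. Guti\'errez, ``Non trivial $L^q$ solutions to the Ginzburg--Landau equation'', \textit{Math. Ann.} \textbf{328}, 1--25 (2004).
\bibitem{Ka} T. Kato, ``An $L^{q,r}$-theory for nonlinear Schr\"odinger equations'', \textit{Adv. Stud. Pure Math.} \textbf{23}, 223--238 (1994).
\bibitem{KT} M. Keel and T. Tao, ``Endpoint Strichartz estimates'', \textit{Amer. J. Math.} \textbf{120}, 955--980 (1998).
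\bibitem{Pi} M. A. Pinsky, ``Pointwise Fourier inversion and related eigenfunction expansions'', \textit{Comm. Pure Appl. Math.} \textbf{47}, 653--681 (1994).
\bibitem{Pl} F. Planchon, ``On the Cauchy problem in Besov spaces for a non-linear Schr\"odinger equation'', \textit{Commun. Contemp. Math.} \textbf{2}, 243--254 (2000).
\bibitem{St} E. M. Stein, \textsl{Harmonic Analysis} (Princeton University Press, 1993).
\bibitem{T1} M. Taylor, ``Short time behavior of solutions to nonlinear Schr\"odinger equations in one and two space dimensions'', \textit{Comm. Partial Differential Equations} \textbf{31}, 945--957 (2006).
\bibitem{T2} M. Taylor, ``Gibbs phenomena, Pinsky phenomena, and nonlinear Schr\"odinger equations'', MSRI--Evans lecture, Berkeley, October 6, 2008.
\bibitem{Ya} M. Yamazaki, ``The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force'', \textit{Math. Ann.} \textbf{317}, 635--675 (2000).
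\end{thebibliography}

\end{document}
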